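\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Chow}{Chow}
\newcommand\dm{\mathcal{DM}}
\newcommand\dmc{\dm_c}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\A{\mathbb{A}}
\newcommand\G{\mathbb{G}}
\newcommand\PP{\mathbb{P}}
\newcommand\T{\mathcal{T}}
\numberwithin{equation}{section}

\begin{document}
\title[Chow weight structures over valuation rings]{On Chow weight structures and finiteness for motives over valuation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

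\begin{abstract}
Let $V$ be a valuation ring of finite rank with value group $\Gamma$, and let $R$ be a Noetherian coefficient ring. We assume either that $V$ contains a field whose exponential characteristic is invertible in $R$, or that $R=\Q$. We prove that the following are equivalent: constructible $R$-linear motives over $V$-varieties carry Chow weight structures; the six operations preserve these motives; the $R$-module $\Gamma\otimes R$ is finitely generated. Nothing is assumed about the defect or the residue field of $V$.

As an application, we obtain a monoidal specialization functor for Voevodsky motives with torsion coefficients over an algebraically closed valued field.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The Chow weight structure lifts Deligne's weights to motives and makes sense with integral coefficients. It was defined over a field in \cite{B10}, and for rational motives over excellent bases in \cite{Heb} and \cite{B14}. Bondarko and Ivanov \cite{BI} constructed it for $\Z[\frac1p]$-linear motives over excellent equicharacteristic schemes. Their gluing construction rests on the motivic form of Gabber's finiteness theorem \cite{CD15}: the six operations preserve constructible motives.

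Valuation rings are the local objects of the $cdh$-topology and the bases of degenerations over non-archimedean fields. Most of them are not Noetherian, so the results above do not apply to them. We determine exactly when both the weight structure and the finiteness theorem hold over a valuation ring of finite rank.

We work in one of two settings.
\begin{itemize}
\item[(E)] All schemes are defined over a prime field of exponential characteristic $p$, and $R$ is a Noetherian commutative ring in which $p$ is invertible.
\item[(Q)] Schemes may have mixed characteristic, and $R=\Q$.
\end{itemize}
A \emph{$V$-variety} is a separated scheme of finite presentation over $V$. A weight structure on the category $\dmc(X)$ of constructible motives over a $V$-variety $X$ is called a \emph{Chow weight structure} if its objects of weight $\le0$ are those whose restrictions to all fibres of $X\to\Spec V$ have Chow weight $\le 0$.

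\begin{mainthm}
Let $V$ be a valuation ring of finite rank with value group $\Gamma$. The following conditions are equivalent.
\begin{enumerate}
\item The $R$-module $\Gamma\otimes R$ is finitely generated.
\item The six operations preserve constructible motives over $V$-varieties.
\item For every $V$-variety $X$ the category $\dmc(X)$ has a Chow weight structure.
\end{enumerate}
If they hold, these weight structures are bounded, the functors $f^*$ and $f_!$ are left weight-exact, the functors $f_*$ and $f^!$ are right weight-exact, and $R_X$ has weight $0$ whenever $X$ is smooth over $V$.
\end{mainthm}

Condition (1) holds in the following cases, among others:
\begin{itemize}
\item any valuation of a finitely generated field, with $R=\Q$ or, in setting (E), with $R=\Z/n$;
\item the ring of integers of $\mathbb{C}_p$, with $R=\Q$;
\item the ring of integers of $\mathbb{F}_p((t^{1/p^\infty}))$, with $R=\Z[\frac1p]$;
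\item any finite rank valuation of an algebraically closed field in setting (E), with $R=\Z/n$.
\end{itemize}
It fails for the ring of complex Puiseux series with $R=\Z$. So integral motives over that ring have no Chow weight structure, although rational motives and motives with finite coefficients do.

The closest earlier results on finiteness are the following. For torsion \'etale sheaves, nearby cycles over valuation rings were studied by Huber \cite{Hub} and by Hansen and Scholze \cite{HS}. Motivic nearby cycles over discrete valuation rings are due to Ayoub \cite{Ay}, and Preis \cite{Pr} studied them for \'etale motives, also over absolutely integrally closed valuation rings. On the rigid analytic side, related results for \'etale motives are in \cite{AGV}, and a weight structure with rational coefficients is constructed in \cite{BGV}. Integral Voevodsky motives do not satisfy \'etale descent, so we cannot reduce our problem to an algebraically closed field or to Galois cohomology.

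The proof has three steps. First we compute the nearby cycles of the unit motif on $\Spec V$; they form an exterior algebra on $\Gamma$, as does the cohomology of tame inertia. Next we treat toric $V$-schemes. Here we adapt Deligne's local-to-global argument from \cite{De}, replacing his constructible subsheaves by an argument with null transition maps. Finally, the log smooth alterations of Illusie and Temkin \cite{IT} reduce the general case to the toric one. The necessity of (1) for weights comes from a Tate curve, whose ``group of components'' is a quotient of $\Gamma$ by a cyclic subgroup; compare the non-existence of N\'eron models in \cite{Hol}.

We do not settle the harder problem left open by \cite{BI}, that of Chow weights in characteristic $p$ without inverting $p$. See \cite{ASS} for recent conditional results at the characteristic.

\section{Preliminaries}

This section mostly recalls known facts. Lemma \ref{ldel} is our substitute for Deligne's argument.

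\subsection{Notation}
\begin{itemize}
\item All schemes are quasi-compact and quasi-separated. We use the natural stable $\infty$-categorical enhancements of motivic categories, and colimits are taken in these.
\item $V$ is a valuation ring of finite rank, with fraction field $K$, residue field $\kappa$ and value group $\Gamma$. We write $j$ and $i$ for the inclusions of the generic and the closed fibre of a $V$-variety. We put $\Psi=i^*j_*:\dm(K)\to\dm(\kappa)$.
\item $V$ is \emph{admissible} if $\Gamma\otimes R$ is finitely generated. This module is flat, so it is then projective. Localizations of an admissible $V$ and its quotients by prime ideals are admissible, since $R$ is Noetherian and the quotient of $\Gamma$ by a convex subgroup is torsion-free.
\item $\Spec V$ is finite, so every $V$-variety has Noetherian underlying space. Each of its locally closed subsets is the support of a subvariety, and the choice of scheme structure will not matter. A flat $V$-scheme of finite type is finitely presented \cite[I.3.4.7]{RG}.
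\item For a variety $y:Y\to\Spec F$ over a field we put $h(Y)=y_*R_Y$. We put $L=R(-1)[-2]$.
\end{itemize}

\subsection{Motives over non-Noetherian schemes}

Let $\dm(X)$ be the category of modules in $SH(X)$ over the motivic cohomology spectrum. In setting (E) this spectrum is pulled back from the prime field; in setting (Q) it is the Beilinson spectrum. Constructible motives are the compact objects, and $\dmc(X)$ denotes the category of these. For Noetherian $X$ of finite dimension we recover the $cdh$-motives used in \cite{BI} (see \cite[Theorem 5.1]{CD15}) and the Beilinson motives of \cite{CD19}, respectively.

\begin{theorem}\label{tform}
\begin{enumerate}
\item\label{f1} $\dm(X)$ is compactly generated by the Tate twists of the motives of smooth $X$-schemes of finite presentation. Tensor products and all functors $f^*$ preserve compact objects. Hence $f_*$ preserves colimits. It also commutes with smooth base change.
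\item\label{f2} For separated morphisms of finite presentation there are adjoint functors $f_!,f^!$ with the usual base change and projection formulas. We have $f_!=f_*$ for proper $f$, and $f^!=f^*(d)[2d]$ for smooth $f$ of relative dimension $d$. The functor $f_!$ preserves compact objects.
\item\label{f3} A closed immersion with quasi-compact complement gives a gluing datum. Compactness is Zariski local. Over a scheme with Noetherian underlying space, it can be checked on the $*$-restrictions to the strata of a finite stratification.
\item\label{f4} If $X=\varprojlim X_\lambda$ is a cofiltered limit with affine transition maps, then $\dmc(X)=\varinjlim\dmc(X_\lambda)$.
\item\label{f5} If $f$ is a universal homeomorphism, then $f^*$ is an equivalence.
\item\label{f6} If $f$ is finite \'etale of degree $d$, there is a natural trace $f_*f^*M\to M$ whose composition with the unit $M\to f_*f^*M$ is $d$.
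\item\label{f7} The six operations preserve compact objects over varieties over a field. For such a variety $X$, the thick subcategory generated by the twists of $g_*R_Y$, for $g:Y\to X$ projective, is $\dmc(X)$.
\item\label{f8} A unit $t$ on $X$ has a symbol $\{t\}:R_X(-1)[-1]\to R_X$. Symbols are additive in $t$, anticommute, and satisfy $\{t\}\{t\}=\{-1\}\{t\}$. Suppose $X$ is regular Noetherian, a function $t$ cuts out a regular divisor $D$, and $u$ is the inclusion of $X\setminus D$. Then $(1,\{t\}):R\oplus R(-1)[-1]\to u_*R$ is an isomorphism along $D$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (1)--(4) see \cite[Appendix C]{Hoy} and \cite[\S\S2.4, 4.2, 4.3]{CD19}. For (5) see \cite[Theorem 2.1.1]{EK}. These statements pass from $SH$ to modules over a ring spectrum that is stable under pullback. Assertion (6) is the usual transfer. For (7) see \cite[Theorem 6.4, Proposition 7.2]{CD15}. The last part of (8) is absolute purity; see \cite[Proposition 6.2]{CD15} and \cite[Theorem 14.4.1]{CD19}.
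\end{proof}

We record two consequences of (4); both are checked on maps from compact objects. First, $f_*$ commutes with base change along a limit of smooth affine morphisms. Second, suppose that $u:U\to X$ is the limit of morphisms $u_\lambda:U_\lambda\to X_\lambda$, with affine transition maps. Then
\begin{equation}\label{econt}
u_*R_U\cong\varinjlim\,(u_{\lambda*}R_{U_\lambda})|_X .
\end{equation}

For a field $F$, let $\T(F)\subset\dm(F)$ be the localizing subcategory generated by the $R(-q)$ with $q\ge0$. We call its objects \emph{Tate motives}. Each of them is a filtered colimit of compact Tate motives.

Let $W_q$ be the coreflection of $\T(F)$ onto the localizing subcategory generated by $R,\dots,R(-q)$, and put $W_{-1}=0$. The motivic cohomology of $F$ vanishes in negative weights, and in weight $0$ it is $R$, placed in degree $0$. So the cone of $W_{q-1}M\to W_qM$ has the form $\gr_qM\otimes R(-q)$, with $\gr_qM$ in the derived category of $R$. The functors $\gr_q$ preserve colimits and commute with extensions of $F$, and $M=\varinjlim W_qM$. Thus $M$ is compact if and only if all $\gr_qM$ are perfect and almost all vanish.

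\subsection{Alterations and two lemmas}

We use the following theorem of Gabber, Illusie and Temkin. See \cite[Theorem 3.5]{IT}, and also \cite[Theorems 1.2.5 and 1.2.9]{Tem}. We write snc for strict normal crossings.

\begin{theorem}\label{talt}
Let $\ell$ be a prime. Let $S$ be an integral separated scheme of finite type over $\Z[\frac1\ell]$ or over a field of characteristic different from $\ell$.
\begin{enumerate}
\item For every closed $Z\subsetneq S$ there is a projective alteration $S'\to S$ of degree prime to $\ell$ such that $S'$ is regular and the preimage of $Z$ is the support of an snc divisor.
\item Let $Y\to S$ be dominant, separated and of finite type, with $Y$ integral. Then there are projective alterations $Y'\to Y$ and $S'\to S$ of degrees prime to $\ell$, with regular sources, a compatible morphism $f':Y'\to S'$, and an snc divisor $D\subset S'$, with the following properties. The divisor $D'=f'^{-1}(D)_{red}$ is snc, and $(Y',D')\to(S',D)$ is log smooth.
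\end{enumerate}
\end{theorem}

\begin{lemma}\label{lfin}
Let $V_1$ be the integral closure of $V$ in a finite extension $K_1$ of $K$.
\begin{enumerate}
\item $\Spec V_1$ has a finite open cover by spectra of valuation rings. These have the same rank as $V$, and are admissible if $V$ is.
\item For a $V$-variety $X$, the direct image along $X_{V_1}\to X$ preserves compact objects and commutes with base change.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The localizations of $V_1$ at its maximal ideals are the finitely many extensions of $V$ to $K_1$. Their value groups contain $\Gamma$ with finite index. Their spectra are open because $\Spec V_1$ is finite.

(2) The residue fields of $V_1$ are finite over the corresponding ones of $V$. Choose finitely many elements of $V_1$ that distinguish its prime ideals and generate all these residue extensions. They generate a finite free $V$-algebra $A$. The morphism $\Spec V_1\to\Spec A$ is integral and bijective, with trivial residue extensions, so it is a universal homeomorphism. Now apply Theorem \ref{tform}(\ref{f2},\ref{f5}).
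\end{proof}

Let $P=(\PP^1_\kappa)^r$, with structure morphism $c$. For $1\le a\le r$ let $\eta_a:P^a\to P$ be the inclusion of the generic fibre of the $a$-th projection.

\begin{lemma}\label{ldel}
Let $G\in\dm(P)$. If $c_*G$ and all $\eta_a^*G$ are compact, then $G$ is compact. If they all vanish, then $G=0$.
\end{lemma}
\begin{proof}
Call an object \emph{punctual} if it has the form $\bigoplus_x x_*Z_x$, where $x$ runs through the closed points of $P$. We claim that $c_*$ is faithful on punctual objects. The functor $x^!$ commutes with sums and kills $y_*$ for $y\ne x$. So a morphism of punctual objects is a sum of morphisms $x_*(f_x)$. It remains to see that $\rho_*$ is faithful for the morphism $\rho$ given by a finite field extension. If the extension is purely inseparable, then $\rho_*$ is an equivalence. If it is separable, then the identity functor is a summand of $\rho^*\rho_*$ by base change.

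Let $\sigma_aM$ be the fibre of $M\to\eta_{a*}\eta_a^*M$. By localization and continuity, $\sigma_aM=\bigoplus_t i_{t*}i_t^!M$, where $i_t$ runs through the inclusions of the closed fibres of the $a$-th projection. Hence $\sigma_1\cdots\sigma_rM$ is punctual for every $M$.

If all $\eta_a^*G$ vanish, then $G=\sigma_1\cdots\sigma_rG$ is punctual. This proves the second assertion.

For the first, write $G$ as a filtered colimit of compact objects $G_\alpha$, and let $Q_\alpha$ be the cone of $G_\alpha\to G$. Then $\varinjlim Q_\alpha=0$, while $c_*Q_\alpha$ and $\eta_a^*Q_\alpha$ are compact. Since $c_*$ and $\eta_a^*$ preserve colimits, for each $\alpha$ there is a transition map $Q_\alpha\to Q_\beta$ that is killed by all these functors. Call such a map \emph{small}.

A small map lifts to $\sigma_aQ_\beta$ for every $a$. By the functoriality of the $\sigma_a$, a composition of $r$ small maps that ends in $Q_\beta$ factors through the punctual object $\sigma_1\cdots\sigma_rQ_\beta$. So a composition of $2r+1$ small maps factors through a morphism of punctual objects which itself factors through the middle small map. That morphism is killed by $c_*$, so it is zero.

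Thus $G\to Q_\beta$ is zero for some $\beta$, and $G$ is a retract of $G_\beta$.
\end{proof}

\subsection{A reminder on weight structures}\label{sws}

We use the homological convention of \cite[\S1.4]{BI}. A weight structure on a triangulated category $\mathcal C$ consists of retract-closed classes $\mathcal C_{w\le0}$ and $\mathcal C_{w\ge0}$, stable under $[-1]$ and $[1]$ respectively. There are no non-zero morphisms from $\mathcal C_{w\le-1}=\mathcal C_{w\le0}[-1]$ to $\mathcal C_{w\ge0}$. Every object $M$ fits into a distinguished triangle $B\to M\to A$ with $B\in\mathcal C_{w\le-1}$ and $A\in\mathcal C_{w\ge0}$. Either class determines the other. The intersection of the two classes is the heart. A functor is left (right) weight-exact if it preserves the objects of weight $\le0$ (of weight $\ge0$).

We need the following facts from \cite{BI}.

\begin{proposition}\label{pws}
\begin{enumerate}
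\item A left adjoint is left weight-exact if and only if its right adjoint is right weight-exact.
\item Given a gluing datum and bounded weight structures on its open and closed parts, there is a bounded weight structure on the whole category. Its objects of weight $\le0$ are detected by the two $*$-restrictions, and its objects of weight $\ge0$ by the two $!$-restrictions.
\item For a variety $X$ over a field, $\dmc(X)$ has a bounded weight structure $w_{\Chow}$. Its heart $\Chow(X)$ consists of the retracts of finite sums of objects $g_*R_Y(n)[2n]$, with $g:Y\to X$ proper and $Y$ regular. The twists $(n)[2n]$ are weight-exact, and the functors $f^*$ and $f_!$ are left weight-exact.
\end{enumerate}
\end{proposition}
\begin{proof}
See \cite[Proposition 1.4.2, Theorems 2.1.3 and 2.2.1, Proposition 2.3.2]{BI}.
\end{proof}

\section{On Chow weight structures over valuation rings}

In this section we prove the Main Theorem.

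\subsection{The nearby cycles of the unit motif}

Put $N_V=\Psi(R_K)$; this is a commutative algebra in $\dm(\kappa)$. Each $t\in K^\times$ has a symbol $R(-1)[-1]\to N_V$. For $t\in V^\times$ it is the image of the symbol of the residue of $t$. For a tuple $t=(t_1,\dots,t_r)$, the products of symbols give a morphism
\[
\theta_t:\bigoplus_{I\subset\{1,\dots,r\}}R(-|I|)[-|I|]\longrightarrow N_V .
\]

\begin{proposition}\label{punit}
For any $V$, the object $N_V$ is a Tate motif, and symbols induce isomorphisms $(\bigwedge^q\Gamma\otimes R)[-q]\cong\gr_qN_V$ for all $q\geq 0$. Hence $j_*R_K$ is compact if and only if $V$ is admissible.
\end{proposition}
\begin{proof}
Suppose that $N_V$ is known to be a Tate motif. A product of $q$ symbols, one of which is the symbol of a unit of $V$, factors through a shift of $R(1-q)$. So it is killed by $\gr_q$. By the relations in Theorem \ref{tform}(\ref{f8}), the maps in the statement are then well defined.

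\emph{Step 1: normal crossings.} Let $A$ be a regular local ring, and let $x_1,\dots,x_r$ be part of a regular system of parameters. Let $u_a$ be the inclusion of the locus $x_a\ne0$, and let $u$ be the inclusion of the intersection of these loci. We claim that $u_*R\cong\bigotimes_au_{a*}R$.

By Theorem \ref{tform}(\ref{f8}), the object $\bigotimes_{a<r}u_{a*}R$ is an iterated extension of shifted twists of constant motives of closed subschemes $Z$ defined by some of $x_1,\dots,x_{r-1}$. If $M$ is such a constant motif, then $M\otimes u_{r*}R\to u_{r*}u_r^*M$ is an isomorphism, by the same assertion applied to $\Spec A$ and to $Z$. The claim follows by induction on $r$.

So the restriction of $u_*R$ to the closed point is the sum of the $R(-|I|)[-|I|]$, with the products of the $\{x_a\}$ as a basis. Symbols identify its $\gr_q$ with $(\bigwedge^q\Delta\otimes R)[-q]$, where $\Delta=A[1/x_1\cdots x_r]^\times/A^\times$.

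\emph{Step 2: auxiliary extensions.} Fix a prime $\ell$ invertible in $V$. Let $V^\sharp$ be the henselian ind-\'etale local $V$-algebra whose residue field $\kappa^\sharp$ is the fixed field of a pro-$\ell$ Sylow subgroup of $\operatorname{Gal}(\kappa^{sep}/\kappa)$. It is a valuation ring with value group $\Gamma$, and $N_{V^\sharp}$ is the pullback of $N_V$.

Let $K^\sharp$ be its fraction field. Let $K'\subset\overline{K^\sharp}$ be the fixed field of a pro-$\ell$ Sylow subgroup of $\operatorname{Aut}(\overline{K^\sharp}/K^\sharp)$, and let $V'$ be the unique extension of $V^\sharp$ to $K'$. Finite subextensions of $K'/K^\sharp$ have degree prime to $\ell$. By Ostrowski's lemma, so do their ramification indices and residue degrees. Hence the residue field of $V'$ is purely inseparable over $\kappa^\sharp$, and we identify the categories of motives over these two fields. Moreover, the quotient of the value group $\Gamma'$ of $V'$ by $\Gamma$ is a torsion group without $\ell$-torsion.

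\emph{Step 3: the ring $V'$.} Let $A\subset V'$ be a finitely generated subalgebra over the prime field in setting (E), or over $\Z[\frac1\ell]$ in setting (Q). Let $0\ne f\in A$. Apply Theorem \ref{talt}(1) to $\Spec A$ and the zero set of $f$, and call the alteration $S'$. Its degree is prime to $\ell$, whereas all finite extensions of $K'$ have $\ell$-power degree. So the $K'$-point of $\Spec A$ lifts to the generic point of $S'$. By properness, the lift extends to a $V'$-point.

The local ring at the centre of this point is a regular local ring dominated by $V'$. It contains $A$, and in it $f$ is a unit times a monomial in regular parameters. It follows that $V'$ is a filtered union of regular local rings $A_\lambda$, with snc divisors $f_\lambda=0$, such that $K'$ is the filtered union of the rings $A_\lambda[1/f_\lambda]$.

Now \eqref{econt} and Step 1 show that $N_{V'}$ is a Tate motif with $\gr_qN_{V'}\cong(\bigwedge^q\Gamma'\otimes R)[-q]$. They also show that every morphism from a compact object to $N_{V'}$ factors through $\theta_{t'}$ for some tuple $t'$ in $K'^\times$.

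For each entry $t'_a$ there is an $n$ prime to $\ell$ such that $t_a'^{\,n}$ is the product of an element $t_a\in K^\times$ and a unit of $V'$. Expanding products of symbols, we see that a prime-to-$\ell$ multiple of $\theta_{t'}$ factors through $\theta_t$.

\emph{Step 4: descent.} Let $C\in\dmc(\kappa^\sharp)$. We claim that
\[
\Hom(C,N_{V^\sharp})\otimes\Z_{(\ell)}\longrightarrow\Hom(C,N_{V'})\otimes\Z_{(\ell)}
\]
is bijective. It is surjective by Step 3. For a finite subextension $K_1$ of $K'/K^\sharp$, Lemma \ref{lfin}(2) gives $N_{V_1}=\Psi(h(\Spec K_1))$, where $\Psi$ is taken over $V^\sharp$. By Theorem \ref{tform}(\ref{f5},\ref{f6}), the morphism $N_{V^\sharp}\to N_{V_1}$ is split up to an integer prime to $\ell$. Since $N_{V'}=\varinjlim N_{V_1}$ by \eqref{econt}, the map is injective.

Now let $g:C\to N_V$ be a morphism with $C\in\dmc(\kappa)$. By the claim and Step 3, a prime-to-$\ell$ multiple of $g$ factors over $\kappa^\sharp$ through some $\theta_t$ with $t$ in $K^\times$. By continuity this happens over a finite subextension of $\kappa^\sharp/\kappa$. Taking the trace, we see that it happens over $\kappa$.

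The integers $m$ for which $mg$ factors through some $\theta_t$ form an ideal, since tuples can be concatenated. We have shown that this ideal is not contained in $\ell\Z$ for any prime $\ell$ invertible in $V$. The remaining prime, if there is one, is invertible in $R$. Hence $g$ itself factors through some $\theta_t$.

So compact Tate motives are cofinal among the compact objects over $N_V$, and $N_V\in\T(\kappa)$. The formula for $\gr_qN_V$ can be checked after localization at each $\ell$ as above. There it follows from the claim and Step 3.

For the last assertion, note that the restriction of $j_*R_K$ to a point $\mathfrak p\in\Spec V$ is $N_{V_{\mathfrak p}}$. If $V$ is admissible, these objects are compact by the formula for $\gr_q$. Conversely, if $N_V$ is compact, then $\gr_1N_V$ is perfect.
\end{proof}

\subsection{The finiteness theorem}

A morphism $\varphi:\G^n_{m,K}\to(\PP^1_V)^r$ over $V$ is called \emph{monomial} if each of its components has the form $b\,x_1^{e_1}\cdots x_n^{e_n}$, with $b\in K^\times$ and $e_1,\dots,e_n\in\Z$.

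\begin{proposition}\label{ptoric}
If $V$ is admissible and $\varphi$ is monomial, then $\varphi_*R$ is compact.
\end{proposition}
\begin{proof}
We use induction on $n$, and for fixed $n$ on the rank of $V$. In rank $0$ the assertion is part of Theorem \ref{tform}(\ref{f7}). In general, $\varphi_*R$ is compact outside the closed fibre by the induction on the rank. So it suffices to check that $G=i^*\varphi_*R$ satisfies the hypotheses of Lemma \ref{ldel}.

By proper base change, $c_*G=\Psi(h(\G_m^n))$. This is a finite sum of shifted twists of $N_V$, so it is compact by Proposition \ref{punit}.

Let $V(z)$ be the local ring of $\PP^1_V$ at the generic point of the closed fibre. It is the Gauss valuation ring of $K(z)$; its value group is $\Gamma$ and its generic fibre over $V$ is $\Spec K(z)$. The preimage of $\Spec V(z)$ under the $a$-th projection is $(\PP^1_{V(z)})^{r-1}$. This is a pro-open subscheme with closed fibre $P^a$, and $\varphi_*$ commutes with restriction to it.

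If the $a$-th component of $\varphi$ is constant, then the preimage of this subscheme under $\varphi$ is empty, and $\eta_a^*G=0$. Otherwise we change coordinates on the torus so that the component is $z=b\,x_1^e$ with $e>0$. Then the preimage is $\G_m^{n-1}$ over the finite extension $K_1=K(x_1)$ of $K(z)$. Let $V_1$ be the integral closure of $V(z)$ in $K_1$. The restriction of $\varphi$ factors as
\begin{equation}\label{egauss}
\G^{n-1}_{m,K_1}\xrightarrow{\ \varphi_1\ }(\PP^1_{V_1})^{r-1}\longrightarrow(\PP^1_{V(z)})^{r-1},
\end{equation}
and $\varphi_1$ is monomial. By the induction on $n$ and Lemma \ref{lfin}, the direct image of $R$ under \eqref{egauss} is compact. Hence $\eta_a^*G$ is compact.
\end{proof}

Let $\pi_1,\dots,\pi_m$ be non-zero elements of $V$. Let $e_1,\dots,e_m\in\mathbb N^n$ be vectors whose sum has positive coordinates. Put
\begin{equation}\label{eT}
T=\Spec V[\xi_1,\dots,\xi_n,\upsilon_1^{\pm1},\dots,\upsilon_m^{\pm1}]/(\upsilon_a\xi^{e_a}-\pi_a)_{1\le a\le m}.
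\end{equation}
Its generic fibre is $\G^n_{m,K}$, with coordinates $\xi$. The scheme $T$ is locally closed in $(\PP^1_V)^{n+m}$, and the resulting morphism from the generic fibre is monomial.

\begin{definition}
A $V$-variety $\mathcal Y$ is \emph{toroidal} if, Zariski locally on $\mathcal Y$, there is a smooth $V$-morphism from $\mathcal Y\times\G_m^n$ to a scheme of the form \eqref{eT}. For $V_1$ as in Lemma \ref{lfin}, a separated finitely presented $V_1$-scheme is toroidal if it is so over each localization of $V_1$ at a maximal ideal.
\end{definition}

\begin{proposition}\label{pgen}
Let $X$ be an affine $V$-variety. Consider all finite extensions $K_1/K$ and all proper $V_1$-morphisms $\mathcal Y_1\to X_{V_1}$ with $\mathcal Y_1$ toroidal. The twists of the direct images of $R$ under the morphisms $(\mathcal Y_1)_{K_1}\to X_K$ generate $\dmc(X_K)$ as a thick subcategory.
\end{proposition}
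\begin{proof}
Let $\mathcal D$ be the thick subcategory they generate. By Theorem \ref{tform}(\ref{f7}), it suffices to prove that $g_*R_Y\in\mathcal D$ for every projective $g:Y\to X_K$. We use induction on $d=\dim Y$. By localization we may assume that $Y$ is integral. Let $\mathcal Y$ be its closure in a projective space over $X$.

Fix a prime $\ell$ invertible in $V$. Write $\mathcal Y=\mathcal Y_0\times_S\Spec V$, where $S$ is the spectrum of a finitely generated subalgebra of $V$ containing $\frac1\ell$. Replacing $\mathcal Y_0$ by the closure of its generic fibre, we may assume that it is integral. Apply Theorem \ref{talt}(2) to $\mathcal Y_0\to S$, and let $f':(Y',D')\to(S',D)$ be the result. Put $Y_\ell=Y'\times_S\Spec K$; it is projective over $Y$.

The scheme $(S'\times_S\Spec K)_{red}$ is a finite disjoint union of spectra of finite extensions $K_1/K$. Each of these points lies over the generic point of $S'$, and it extends to a $V_1$-point by properness. Put $\mathcal Y_1=Y'\times_{S'}\Spec V_1$. This is a closed subscheme of $Y'\times_S\Spec V_1$, so it is proper over $X_{V_1}$. Up to nilpotents, $Y_\ell$ is the disjoint union of the generic fibres of the $\mathcal Y_1$.

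We check that $\mathcal Y_1$ is toroidal. Locally, let $t_1,\dots,t_m$ and $x_1,\dots,x_n$ be equations of the components of $D$ and $D'$. Then $t_a=u_ax^{e_a}$ with units $u_a$. Every $x_b$ occurs in one of these monomials, since $D'$ is the preimage of $D$. Let $T_{S'}\subset\A^n\times\G_m^m\times S'$ be defined by $\upsilon_a\xi^{e_a}=t_a$, with the log structure given by the $\xi_b$. It is log smooth over $(S',D)$, and the $d\log\xi_b$ form a basis of its relative log differentials. With coordinates $\lambda_b$ on $\G_m^n$, consider the morphism
\[
Y'\times\G_m^n\longrightarrow T_{S'},\qquad \xi_b=\lambda_bx_b,\quad\upsilon_a=u_a\lambda^{-e_a}.
\]
It is strict. It sends $d\log\xi_b$ to $d\log\lambda_b+d\log x_b$, so it is split injective on log differentials over $S'$. Its source is log smooth over $S'$. By \cite[3.8 and 3.12]{Ka} it is smooth. Base change to $V_1$ gives the claim. Thus the direct image of $R_{Y_\ell}$ on $X_K$ belongs to $\mathcal D$.

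Over a dense open subscheme of $Y$, the morphism $Y_\ell\to Y$ is a universal homeomorphism followed by a finite \'etale morphism of degree $d_\ell$ prime to $\ell$. The complement of the preimage of any dense open subscheme has dimension less than $d$. Both properties are inherited from the alteration of the generic fibre of $\mathcal Y_0$.

Choose finitely many $\ell$ so that the $d_\ell$ generate the unit ideal of $R$. Let $\rho:\coprod Y_\ell\to Y$ be the resulting morphism, and let $u:U\to Y$ be a small enough dense open subscheme. By Theorem \ref{tform}(\ref{f5},\ref{f6}), $R_U$ is a retract of $u^*\rho_*R$. By localization and the inductive hypothesis, $g_*u_!u^*\rho_*R\in\mathcal D$. Hence $g_*u_!R_U\in\mathcal D$. Using localization and the inductive hypothesis again, we get $g_*R_Y\in\mathcal D$.
\end{proof}

\begin{theorem}\label{tfin}
The six operations preserve constructible motives over $V$-varieties if and only if $V$ is admissible.
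\end{theorem}
\begin{proof}
Necessity follows from Proposition \ref{punit}. Assume that $V$ is admissible.

First we show that $j_*:\dm(X_K)\to\dm(X)$ preserves compact objects. For $T$ as in \eqref{eT}, the object $j_*R$ is compact by Proposition \ref{ptoric}. Let $\mathcal Y$ be toroidal. By smooth base change, the pullback of $j_*R\in\dm(\mathcal Y)$ to $\mathcal Y\times\G_m^n$ is compact, locally on $\mathcal Y$. Restricting to the unit section, we see that $j_*R$ is compact on $\mathcal Y$. For general $X$ we may assume that $X$ is affine. By Lemma \ref{lfin} and Theorem \ref{tform}(\ref{f2}), $j_*$ then sends the generators of Proposition \ref{pgen} to compact objects. So it preserves all compact objects.

Next let $f:Y\to X$ be a morphism of $V$-varieties and let $M\in\dmc(Y)$. We prove that $f_*M$ is compact by induction on the rank of $V$; rank $0$ is the case of a field. Let $\mathfrak q$ be the prime of height one, and let $\zeta:Y_{V/\mathfrak q}\to Y$ be the complement of the generic fibre. The triangle $\zeta_*\zeta^!M\to M\to j_*j^*M$ shows that $\zeta^!M$ is compact. The object $f_*\zeta_*\zeta^!M$ is compact by the inductive hypothesis for $V/\mathfrak q$. The object $f_*j_*j^*M=j_*f_{K*}j^*M$ is compact by Theorem \ref{tform}(\ref{f7}) and the previous paragraph. Hence $f_*M$ is compact.

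By localization, $f^!$ now preserves compact objects when $f$ is a closed immersion. Locally every $f$ is a closed immersion followed by a smooth morphism, so the same holds for all $f$. Finally, for a smooth $g:Y\to X$, the internal Hom from the motif of $Y$ to $M$ is $g_*g^*M$. This treats internal Hom.
\end{proof}

\subsection{The construction and the main properties of $w_{\Chow}$}

For a $V$-variety $X$ and $s\in\Spec V$, let $\iota_s:X_s\to X$ be the inclusion of the fibre.

\begin{theorem}\label{tw}
Let $V$ be admissible and let $X$ be a $V$-variety.
\begin{enumerate}
\item The classes
\begin{align*}
\dmc(X)_{w_{\Chow}\le0}&=\{M:\ \iota_s^*M\in\dmc(X_s)_{w_{\Chow}\le0}\text{ for all }s\},\\
\dmc(X)_{w_{\Chow}\ge0}&=\{M:\ \iota_s^!M\in\dmc(X_s)_{w_{\Chow}\ge0}\text{ for all }s\}
\end{align*}
form a bounded weight structure on $\dmc(X)$.
\item The twists $(n)[2n]$ are weight-exact. For a morphism $f$ of $V$-varieties, $f^*$ and $f_!$ are left weight-exact, while $f_*$ and $f^!$ are right weight-exact. If $f$ is smooth, then $f^*$ is weight-exact.
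\item If $Y$ is smooth over $V$ and $g:Y\to X$ is proper, then $g_*R_Y(n)[2n]$ belongs to the heart.
\item Every object of $\Chow(X_K)$ is a retract of $j^*A$ for some $A$ in the heart.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By Theorem \ref{tfin}, the generic fibre and its complement give a gluing datum for the categories of compact objects. Apply Proposition \ref{pws}(2,3) and induction on the rank.

(2) Twists, $f^*$ and $f_!$ commute with the $\iota_s^*$, so they are left weight-exact by Proposition \ref{pws}(3). Their right adjoints are right weight-exact by Proposition \ref{pws}(1). For smooth $f$ use $f^!=f^*(d)[2d]$.

(3) By (2) it suffices to show that the unit motif of $\Spec V$ has weight $0$. It clearly has weight $\le0$. Let $V_s$ be the local ring at $s$, with value group $\Gamma_s$. Then $\iota_s^!R$ is the $!$-restriction of $R$ to the closed point of $\Spec V_s$. We prove that it has weight $\ge0$ by induction on the height of $s$; height $0$ is clear.

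Replace $V$ by $V_s$. Let $\mathfrak p$ be the prime immediately below the maximal ideal, and let $W=V/\mathfrak p$, a valuation ring of rank one with fraction field $F$. Then $V=V_{\mathfrak p}\times_FW$ is a Milnor square. By Milnor excision for $SH$ \cite[Theorem 1]{EHIK}, which passes to modules, we have
\[
\dm(V)\simeq\dm(V_{\mathfrak p})\times_{\dm(F)}\dm(W).
\]
So morphisms out of an object supported at the closed point can be computed over $W$. Hence $i^!R_V\cong i^!R_W$. The latter is the fibre of the unit $R\to N_W$. By Proposition \ref{punit}, it is a finite iterated extension of the objects $(\bigwedge^q\Gamma_W\otimes R)(-q)[-q-1]$ with $q\ge1$, where $\Gamma_W$ is the value group of $W$. The modules here are finitely generated and projective, so these objects have weight $q-1\ge0$.

(4) Let $M\in\Chow(X_K)$. Choose a triangle $B\to j_!M\to A$ with $B$ of weight $\le-1$ and $A$ of weight $\ge0$. Since $j_!M$ has weight $\le0$, the object $A$ lies in the heart. The morphism $j^*B\to M$ vanishes by orthogonality, so $M\to j^*A$ is split injective.
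\end{proof}

\subsection{The necessity of the condition on the value group}

\begin{theorem}\label{tnec}
If $\dmc(X)$ has a Chow weight structure for every $V$-variety $X$, then $V$ is admissible. If $V$ has rank one, it suffices to assume this for $X=\Spec V$.
\end{theorem}
\begin{proof}
The group $\Gamma$ is an iterated extension of the value groups of the rank one subquotients of $V$. Their spectra are locally closed in $\Spec V$. So it suffices to prove the second assertion. Let $V$ have rank one, put $N=N_V$, and fix a non-zero element $\pi$ of the maximal ideal.

\emph{Step 1: a consequence of the weight structure.} Let $M\in\Chow(K)$. We claim that there is one morphism from a compact object to $\Psi M$ through which all morphisms $L\to\Psi M$ factor.

Choose a triangle $B\to j_!M\to A$ of compact objects with $B$ of weight $\le-1$ and $A$ of weight $\ge0$. As above, $M$ is a retract of $j^*A$. The object $i_*L[-1]$ has weight $\le-1$, so $\Hom(L,i^!A[1])=0$. The triangle $i^!A\to i^*A\to\Psi(j^*A)$ now shows that every morphism $L\to\Psi(j^*A)$ lifts to the compact object $i^*A$. Composing with the retraction proves the claim.

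\emph{Step 2: two nodal curves.} Consider the projective plane curves over $V$ with affine equations
\[
\mathcal C:\ \xi\eta=\pi,\qquad\qquad\mathcal E:\ y^2+xy=x^3+\pi .
\]
Their generic fibres are $\PP^1_K$ and an elliptic curve $E$ of discriminant $-\pi(1+432\pi)$. Each curve is smooth over $V$ outside the origin of its closed fibre. The two origins have a common Nisnevich neighbourhood, given by
\[
x=\beta^2+\beta,\qquad\xi=y-x\beta,\qquad\eta=y+x+x\beta .
\]

Let $c:\mathcal X\to\Spec V$ be either curve. By smooth base change, the cone of $c^*j_*R\to j_*R$ is supported at the origin, and its restriction $Q\in\dm(\kappa)$ to the origin is the same for both curves. Applying $i^*c_*$ gives a distinguished triangle
\begin{equation}\label{enode}
h(\mathcal X_\kappa)\otimes N\longrightarrow\Psi(h(\mathcal X_K))\longrightarrow Q .
\end{equation}

For $\mathcal X=\mathcal C$ we have $h(\mathcal C_\kappa)=R\oplus L^{\oplus2}$ and $\Psi(h(\PP^1))=N\oplus(L\otimes N)$. The first morphism of \eqref{enode} is the identity on the copy of $N$ that comes from the base. So $Q$ is the cone of a morphism $L^{\oplus2}\otimes N\to L\otimes N$. By Proposition \ref{punit}, $Q$ is a Tate motif. Also $\gr_1Q$ is perfect, because $\gr_1(L\otimes N)=R[-2]$.

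For $\mathcal X=\mathcal E$, the closed fibre is a projective line with two rational points identified. So $h(\mathcal E_\kappa)=R\oplus R[-1]\oplus L$. By \eqref{enode}, $G=\Psi(h(E))$ is a Tate motif. The summand $N[-1]$ of $h(\mathcal E_\kappa)\otimes N$ gives a homomorphism
\[
\delta:\Gamma\otimes R=H^2(\gr_1(N[-1]))\longrightarrow H^2(\gr_1G).
\]
Its kernel is a subquotient of $H^1(\gr_1Q)$, so it is finitely generated.

\emph{Step 3: conclusion.} The image of $\delta$ is generated by the classes of the morphisms $L\to N[-1]\to G$ given by the symbols of elements of $K^\times$. By Step 1 applied to $M=h(E)$, all these morphisms factor through one morphism from a compact object to $G$. Since $G$ is a Tate motif, that morphism factors through a compact Tate motif $G'$. So the image of $\delta$ lies in the image of the finitely generated module $H^2(\gr_1G')$. As $R$ is Noetherian, $\Gamma\otimes R$ is finitely generated.
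\end{proof}

Theorems \ref{tfin}, \ref{tw} and \ref{tnec} together prove the Main Theorem.

\section{Applications to cohomology and to specialization}

\subsection{Weight complexes and weight spectral sequences}

Let $V$ be admissible, let $X$ be a $V$-variety, and let $\mathcal H(X)$ be the heart of $w_{\Chow}$. The following statements hold for every bounded weight structure on an idempotent complete stable $\infty$-category; see \cite{B10} and \cite{So}, and compare \cite[\S3]{BI}.

\begin{proposition}\label{pappl}
\begin{enumerate}
\item There is an exact conservative weight complex functor $t:\dmc(X)\to K^b(\mathcal H(X))$ that is the identity on the heart.
\item The split Grothendieck group of $\mathcal H(X)$ is isomorphic to $K_0(\dmc(X))$.
\item Let $H$ be a cohomological functor on $\dmc(X)$, and let $M^a$ be the terms of $t(M)$. There is a convergent spectral sequence $E_1^{ab}=H^b(M^{-a})\Rightarrow H^{a+b}(M)$, functorial in $M$ from $E_2$ on.
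\end{enumerate}
\end{proposition}

\subsection{Specialization of motives with torsion coefficients}

In this subsection we are in setting (E), and $R$ is killed by a positive integer. Then $\Gamma\otimes R=0$ whenever $\Gamma$ is divisible.

\begin{theorem}
Assume that $K$ is algebraically closed. Then $\Psi$ restricts to a symmetric monoidal functor $\dmc(K)\to\dmc(\kappa)$, and $\Psi(h(\mathcal Y_K))\cong h(\mathcal Y_\kappa)$ for every smooth proper $V$-variety $\mathcal Y$.

In particular, there is a ring homomorphism $K_0(\Chow(K))\to K_0(\Chow(\kappa))$ that sends the class of a smooth proper variety with good reduction to the class of its reduction.
\end{theorem}
\begin{proof}
The functor $\Psi$ is lax monoidal, and it preserves compact objects by Theorem \ref{tfin}. By Proposition \ref{punit} we have $\Psi(R)=R$. The assertion on good reduction follows from this by smooth and proper base change. It remains to prove the K\"unneth formula.

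For the moment assume only that $\Gamma$ is divisible. Let $y:Y\to\Spec K$ be a variety and let $\varphi:Y\to X$ be a $V$-morphism to a $V$-variety. Call $\varphi$ \emph{acyclic} if the natural morphism
\begin{equation}\label{ekun}
i^*\varphi_*R\otimes(\Psi M)|_{X_\kappa}\longrightarrow i^*\varphi_*y^*M
\end{equation}
is an isomorphism for all $M\in\dm(K)$. This property is Zariski local on $X$. It is preserved by smooth base change on $X$ and by composition with a proper morphism.

We show by induction on $n$ that monomial morphisms $\G^n_{m,K}\to(\PP^1_V)^r$ are acyclic. Let $G$ be the cone of \eqref{ekun}. The object $y_*y^*M$ is a finite sum of shifted twists of $M$, and $\Psi(R)=R$. So $c_*G=0$.

To compute $\eta_a^*G$, use the notation of the proof of Proposition \ref{ptoric}. We may assume that the $a$-th component is $z=b\,x_1^e$ with $e>0$. Since $\Gamma$ is divisible, we can rescale $x_1$ so that $b\in V^\times$. Then the ring $V_1$ in \eqref{egauss} is the Gauss valuation ring $V(x_1)$. It is a limit of smooth $V$-algebras, so the nearby cycles of $M|_{K_1}$ over $V_1$ are the pullback of $\Psi M$. By the inductive hypothesis $\varphi_1$ is acyclic. Base change and the projection formula for the second morphism of \eqref{egauss}, which is finite, now give $\eta_a^*G=0$. Thus $G=0$ by Lemma \ref{ldel}.

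It follows that the inclusion of the generic fibre is acyclic for the schemes \eqref{eT}. As in the proof of Theorem \ref{tfin}, it is then acyclic for every toroidal $\mathcal Y$. If $\mathcal Y$ is also proper, we obtain
\[
\Psi(h(\mathcal Y_K))\otimes\Psi M\cong\Psi(h(\mathcal Y_K)\otimes M).
\]
When $K$ is algebraically closed, the twists of these $h(\mathcal Y_K)$ generate $\dmc(K)$ by Proposition \ref{pgen}. So $\Psi$ is monoidal. The last assertion follows from Proposition \ref{pappl}(2), applied to the fields $K$ and $\kappa$.
\end{proof}

\end{document}
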